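\documentclass[10pt, a4paper]{amsart}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain} \newtheorem{lemma}{Lemma}[section]
\theoremstyle{plain} \newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{plain} \newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{plain} \newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\uu}{\mathfrak{u}}

\begin{document}

\title{Arithmetic subgroups of unipotent groups as iterated kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G\subset\GL_m(\C)$ be a unipotent algebraic group defined over $\Q$. We
give a short proof of the theorem of de Graaf and Pavan that a $T$-sequence,
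and hence a finite generating set, of $G(\Z)$ can be computed from the Lie
algebra of $G$. We start from the elementary matrices and solve $m-1$
homogeneous linear systems over $\Z$. With one normalization added, the
resulting algorithm runs in polynomial time.
\end{abstract}

\section{Introduction}

Let $G\subset \GL_m(\C)$ be a unipotent algebraic group defined over $\Q$, and
let $\g$ denote the space of rational matrices in its Lie algebra. For a
full-dimensional lattice $L$ in $V=\Q^m$ we consider the arithmetic group
\begin{displaymath}
G_L=\{g\in G(\Q)\mid gL=L\}.
\end{displaymath}
For $L=\Z^m$ this is $G(\Z)=G\cap\GL_m(\Z)$.

Arithmetic subgroups of arbitrary linear algebraic groups are finitely
generated, by Borel and Harish-Chandra \cite{bhc}, and Grunewald and Segal
\cite{gs} showed that generators can be found in principle. For unipotent $G$
a practical method is due to de Graaf and Pavan \cite{dgp} (see also
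\cite{pavan}), and it is an ingredient of the arithmeticity test in
\cite{dfg}. Their main theorem (\cite{dgp}, Theorem 7.1) says that from $\g$,
$L$ and a flag of $V$ their algorithm computes a $T$-sequence for $G_L$, that
is, generators adapted to a central series with infinite cyclic factors. The
algorithm recurses to a second representation of $G$, of up to almost twice
the dimension. It lifts the generators found there, measures by an error map
how far the lifts are from being integral, and corrects them. Its running time
is exponential in the length of the flag. Alternatively, $G_L$ can be viewed
as the isolator of a subgroup of a finitely generated nilpotent group. The
isolator algorithm of \cite{mmo} goes through iterated normalizers,
presentations and torsion subgroups, and its complexity bounds require bounded
class and rank.

Here we obtain the same output from the same input by a single loop, whose
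correctness follows from two short statements. The idea is to approach $G_L$
from above. In a suitable basis of $L$ it is a subgroup of the group $U(\Z)$
of integral unitriangular matrices, for which the elementary matrices are a
$T$-sequence. Let $H_k$ consist of the $g\in U(\Z)$ such that $\log g$ agrees
with an element of $\g$ on the first $k-1$ superdiagonals. Then
\begin{displaymath}
U(\Z)=H_1\geq H_2\geq\cdots\geq H_m=G_L,
\end{displaymath}
and $H_{k+1}$ is the kernel of a homomorphism from $H_k$ to a vector space,
given by the logarithm. A $T$-sequence for such a kernel is read off from an
echelon basis of a lattice. The representation never changes and all group
elements that occur are integral, so nothing has to be lifted or corrected.

Taking successive kernels is a standard device for computing in nilpotent
groups (cf. \cite{sims}, Chapter 9, and \cite{mmnv}). The lemma on kernels
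that we use is essentially Lemma 5.1 of \cite{dgp}, where it is traced to Eick
\cite{eick}; we give a short proof of it. Our contribution is to apply it to
the chain of the $H_k$. We have not found this approach, or the resulting
polynomial time bound, in the literature.

The groups $H_k$ are introduced in Section \ref{sect:chain}, and the lemma on
kernels is proved in Section \ref{sect:tgrps}. Section \ref{sect:exa} works
out an example. Section \ref{sect:main} contains the algorithm and the proof
of the theorem, and recovers the Hirsch length, the radicable hull and a
presentation of $G_L$. It also shows that the correctness of the original
algorithm follows from the same lemma. Section \ref{sect:time} is a
supplement, not needed for the theorem, in which we bound the running time.

\section{The intermediate groups}\label{sect:chain}

Let $\uu$ be the algebra of strictly upper triangular rational
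$m\times m$-matrices, with the matrix units $e_{ab}$, $a<b$, as basis. Put
$U=1+\uu$ and $U(\Z)=U\cap\GL_m(\Z)$. Let $\uu_k$ be the span of the $e_{ab}$
with $b-a\geq k$. Thus $\uu_1=\uu$, $\uu_m=0$ and
$\uu_k\uu_l\subset\uu_{k+l}$.

We use two classical facts (\cite{segal}, Chapter 6, and \cite{milne}, Chapter
14). The first is that $G(\Q)=\exp\g$. The second is the
Baker--Campbell--Hausdorff formula: $\exp:\uu\to U$ and $\log:U\to\uu$ are
mutually inverse, and $\log(gh)-\log g-\log h$ is a rational linear
combination of iterated brackets of $\log g$ and $\log h$. So if $\h$ is a Lie
subalgebra of $\uu$, then $\exp\h$ is a group and
\begin{equation}\label{eq:bch}
\log(gh)\equiv\log g+\log h \pmod{[\h,\h]}\qquad\text{for } g,h\in\exp\h.
\end{equation}

Suppose now that $\g\subset\uu$, and for $1\leq k\leq m$ set
\begin{displaymath}
\h_k=\g+\uu_k,\qquad H_k=U(\Z)\cap\exp\h_k.
\end{displaymath}
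Then $H_1=U(\Z)$ and $H_m=G(\Z)$.

\begin{proposition}\label{prop:chain}
For $1\leq k<m$ the set $H_k$ is a group, and
\begin{displaymath}
\varphi_k:H_k\longrightarrow \h_k/\h_{k+1}\qquad g\mapsto\log g+\h_{k+1}
\end{displaymath}
is a homomorphism with kernel $H_{k+1}$.
\end{proposition}

\begin{proof}
We have $[\h_k,\h_k]\subset[\g,\g]+[\uu,\uu_k]\subset\g+\uu_{k+1}=\h_{k+1}$.
Hence $\h_k$ is a subalgebra, $H_k$ is a group, and $\varphi_k$ is a
homomorphism by \eqref{eq:bch}. Its kernel is $H_{k+1}$ by definition.
\end{proof}

\section{$T$-groups}\label{sect:tgrps}

Elements $g_1,\ldots,g_n$ of a group $H$ form a \emph{$T$-sequence} if the
subgroups $C_i=\langle g_i,\ldots,g_n\rangle$ form a central series
$H=C_1>\cdots>C_{n+1}=1$ with infinite cyclic factors. Then $H$ is called a
$T$-group of Hirsch length $n$. Each of its elements can be written uniquely
as
\begin{displaymath}
g^\lambda=g_1^{\lambda_1}\cdots g_n^{\lambda_n},\qquad\lambda\in\Z^n,
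\end{displaymath}
and $g^\lambda\mapsto\lambda_i$ is a homomorphism $C_i\to\Z$ with kernel
$C_{i+1}$.

The first nonzero coordinate of a vector is its \emph{leading entry}, and the
place where it occurs is its \emph{leading position}. An \emph{echelon basis}
of a subgroup of $\Z^n$ is a basis with strictly increasing leading positions
and positive leading entries.

\begin{lemma}\label{lem:kernel}
Let $g_1,\ldots,g_n$ be a $T$-sequence for $H$, and let $\varphi$ be a
homomorphism from $H$ to an abelian group. If
$\lambda^{(1)},\ldots,\lambda^{(r)}$ is an echelon basis of
\begin{displaymath}
\Lambda=\Big\{\lambda\in\Z^n \ \Big|\ \sum_i\lambda_i\varphi(g_i)=0\Big\},
\end{displaymath}
then $g^{\lambda^{(1)}},\ldots,g^{\lambda^{(r)}}$ is a $T$-sequence for
$K=\ker\varphi$.
\end{lemma}

\begin{proof}
The groups $K_i=K\cap C_i$ form a central series of $K$, and $g^\lambda\in K$
if and only if $\lambda\in\Lambda$. So $g^\lambda\mapsto\lambda_i$ identifies
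$K_i/K_{i+1}$ with
\begin{displaymath}
\{\lambda_i\mid\lambda\in\Lambda,\ \lambda_1=\cdots=\lambda_{i-1}=0\}.
\end{displaymath}
If some $\lambda^{(j)}$ has leading position $i$, then its leading entry
generates this group; otherwise the group is zero. Hence the nontrivial
factors of the series are infinite cyclic, and are generated in turn by the
images of $g^{\lambda^{(1)}},\ldots,g^{\lambda^{(r)}}$.
\end{proof}

We also recall the standard $T$-sequence for $U(\Z)$. Order the positions
$(a,b)$, $a<b$, by increasing $b-a$, and for equal $b-a$ by increasing $a$.
This defines leading positions and entries in $\uu$; those of $1\neq h\in U$
are by definition those of $h-1$. For $q\in\Q$ put $h^q=\exp(q\log h)$. If
$g\in U$ and $h\in 1+\uu_k$, then
\begin{equation}\label{eq:lead}
\log h\equiv h-1,\qquad gh^q\equiv h^qg\equiv g+q(h-1)\pmod{\uu_{k+1}}.
\end{equation}
So if $h$ has leading position $p$ and leading entry $\ell$, then
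multiplication by $h^q$ adds $q\ell$ to the entry at $p$ and changes no
earlier entry. By \eqref{eq:lead}, the elements of $U(\Z)$ whose entries
before $p$ vanish form a subgroup, the entry at $p$ is a homomorphism from
this subgroup onto $\Z$, and these subgroups form a central series. Therefore
the elementary matrices $s_{ab}=1+e_{ab}$, in the given order, are a
$T$-sequence for $U(\Z)$.

\section{An example}\label{sect:exa}

For comparison we take the group of \cite{dgp}, Section 3. Here $m=4$,
$L=\Z^4$, and $\g$ is spanned by $e_{23}+e_{34}$, $e_{13}$ and $e_{14}$.

We start with the $T$-sequence $s_{12},s_{23},s_{34},s_{13},s_{24},s_{14}$ for
$H_1$. As $\log s_{ab}=e_{ab}$, the lattice $\Lambda$ for $\varphi_1$ is given
by $\lambda_1=0$ and $\lambda_2=\lambda_3$. So $H_2$ has the $T$-sequence
$t,s_{13},s_{24},s_{14}$, where
\begin{displaymath}
t=s_{23}s_{34},\qquad\log t=e_{23}+e_{34}+\tfrac12e_{24}.
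\end{displaymath}
Next, $\h_3=\g$, so the lattice for $\varphi_2$ is given by
$\frac12\lambda_1+\lambda_3=0$. It has the echelon basis $(2,0,-1,0)$,
$(0,1,0,0)$, $(0,0,0,1)$. Thus $H_3=H_4=G(\Z)$ has the $T$-sequence
\begin{displaymath}
t^2s_{24}^{-1}=\begin{pmatrix}1&0&0&0\\0&1&2&2\\0&0&1&2\\0&0&0&1\end{pmatrix},
\qquad s_{13},\qquad s_{14}.
\end{displaymath}

\section{The main algorithm}\label{sect:main}

We now drop the assumption that $\g\subset\uu$. A \emph{flag} for $\g$ is a
chain of subspaces $0=V_0<\cdots<V_d=V$ with $\g V_i\subset V_{i-1}$. It is
part of the input, as in \cite{dgp}; one can always take for $V_i/V_{i-1}$ the
subspace of $V/V_{i-1}$ annihilated by $\g$.

\begin{algorithm}[Main algorithm]\label{alg:main}
{\bf Input:} bases of $L$, of $\g$, and of the terms of a flag for $\g$.\\
{\bf Output:} a $T$-sequence for $G_L$.
\begin{enumerate}
\item Pass to a basis of $L$ in which $\g\subset\uu$.
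\item Let $g_1,\ldots,g_n$ be the list of the $s_{ab}$, ordered as in Section
\ref{sect:tgrps}.
\item For $k=1,\ldots,m-1$ compute an echelon basis
$\lambda^{(1)},\ldots,\lambda^{(r)}$ of
\begin{displaymath}
\Big\{\lambda\in\Z^n\ \Big|\ \sum_i\lambda_i\log g_i\in\g+\uu_{k+1}\Big\},
\end{displaymath}
and replace the list $g_1,\ldots,g_n$ by
$g^{\lambda^{(1)}},\ldots,g^{\lambda^{(r)}}$.
\item Return the list, rewritten in the original basis of $V$.
\end{enumerate}
\end{algorithm}

Steps 1 and 3 are both done with the Hermite normal form (\cite{sims}, Chapter
8). For Step 1, take a basis $v_1,\ldots,v_m$ of $V$ that runs through the
flag, scaled so as to lie in $L$. Identify $L$ with $\Z^m$, and let $A$ be the
matrix with columns $v_j$. Compute $P\in\GL_m(\Z)$ such that $PA$ is upper
triangular. The columns of $P^{-1}$ are a basis of $L$, and since
$A=P^{-1}(PA)$, the first $j$ of them span the same subspace as
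$v_1,\ldots,v_j$. So $\g\subset\uu$ in this basis. Step 3 asks for the
integral solutions of a homogeneous linear system with rational coefficients.

\begin{theorem}[Correctness]\label{thm:correct}
Let $G\subset\GL_m(\C)$ be a unipotent algebraic group defined over $\Q$, and
let $L$ be a full-dimensional lattice in $\Q^m$. Then Algorithm \ref{alg:main}
returns a $T$-sequence for $G_L$.
\end{theorem}

\begin{proof}
In the basis of Step 1 we have $G_L=H_m$. After Step 2 the list is a
$T$-sequence for $H_1$. By Proposition \ref{prop:chain} and Lemma
\ref{lem:kernel}, the $k$-th pass of Step 3 turns a $T$-sequence for $H_k$
into one for $\ker\varphi_k=H_{k+1}$.
\end{proof}

\begin{corollary}\label{cor:hirsch}
The logarithms of the output $g_1,\ldots,g_n$ are a basis of $\g$. So $G_L$ is
a $T$-group of Hirsch length $\dim G$. Its radicable hull is $G(\Q)$, which
has Lie algebra $\g$.
\end{corollary}

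\begin{proof}
We work in the basis of Step 1. Suppose that a list has leading positions
$p_1<\cdots<p_n$ and leading entries $\ell_i>0$. If $\lambda_i$ is the leading
entry of $\lambda$, then by \eqref{eq:lead} the element $g^\lambda$ has
leading position $p_i$ and leading entry $\lambda_i\ell_i$. So every list in
the algorithm has increasing leading positions and positive leading entries.
In particular the $\log g_i$ are linearly independent.

Let $0\neq x\in\g$, and let $D$ be a common denominator of its entries. Then
$\exp(m!\,Dx)$ is integral, so it equals some $g^\lambda$. Hence the leading
position of $x$ is one of the $p_i$, which gives $\dim\g\leq n$. We also see
that every element of $G(\Q)=\exp\g$ has a positive power in $G_L$. As $G(\Q)$
is torsion-free, nilpotent and radicable, it is the radicable hull of $G_L$
(\cite{segal}, Chapter 6).
\end{proof}

\begin{remark}\label{rem:pres}
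Given $g\in G_L$, the vector $\lambda$ with $g=g^\lambda$ is found one
coordinate at a time: by \eqref{eq:lead}, $\lambda_j$ is the unique number for
which $g_1^{\lambda_1}\cdots g_j^{\lambda_j}$ agrees with $g$ at $p_j$. Doing
this for the commutators $[g_i,g_j]$, $i<j$, yields the standard finite
presentation of $G_L$, as in \cite{dgp}, Remark 7.3.
\end{remark}

\begin{remark}
Theorem 7.1 of \cite{dgp} is phrased as the correctness of the particular
recursion used there. Although we do not need it, this too follows from Lemma
\ref{lem:kernel} once the argument of \cite{dgp} is written in blocks. If
$d=1$ then $G$ is trivial. Otherwise, in a basis of $L$ adapted to
$V_1\subset V_{d-1}$ and to the complements chosen in \cite{dgp}, write
$g\in G(\Q)$ as
\begin{displaymath}
g=\begin{pmatrix}1&a&c\\0&B&b\\0&0&1\end{pmatrix},\qquad\text{and put}\quad
\pi(g)=\begin{pmatrix}1&a\\0&B\end{pmatrix}\oplus
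\begin{pmatrix}B&b\\0&1\end{pmatrix}.
\end{displaymath}
Then $\pi$ commutes with $\exp$, and its image has the shorter flag
$V_i\oplus V_{i+1}/V_1$. So by induction the recursive call returns a
$T$-sequence for the group $Q$ of integral matrices in $\pi(G(\Q))$.

The corner block of a product $gg'$ is $c+ab'+c'$. The kernel of $\pi$ is
central, and $g\mapsto c$ identifies it with a vector space $W$. Let $\Gamma$
be the lattice of all integral corner blocks. If $\pi(g),\pi(g')\in Q$ then
$ab'\in\Gamma$, so $\pi(g)\mapsto c+W+\Gamma$ is a well-defined homomorphism
on $Q$. Its kernel is $\pi(G_L)$, because $c\in W+\Gamma$ says exactly that
$g$ becomes integral after multiplication by an element of $\ker\pi$. The
algorithm of \cite{dgp} forms the $T$-sequence of Lemma \ref{lem:kernel} for
$\pi(G_L)$, lifts it to $G_L$ by such multiplications, and appends a basis of
the central subgroup $G_L\cap\ker\pi\cong W\cap\Gamma$. The result is
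therefore a $T$-sequence for $G_L$.
\end{remark}

\section{Running time}\label{sect:time}

We have not implemented Algorithm \ref{alg:main}, but we can bound its cost in
terms of the bit size of the input, with $m$ allowed to vary. To keep the
entries small we bring each list into reduced form, as is customary for
subgroups of polycyclic groups (\cite{sims}, Chapter 9). Let $p_j$ and
$\ell_j$ be the leading position and entry of $g_j$. After each pass of Step
3, for $i=1,\ldots,n$, we replace $g_i$ by
$g_ig_{i+1}^{q_{i+1}}\cdots g_n^{q_n}$, choosing the integers $q_j$ one after
another so that the entry at $p_j$ lies in $[0,\ell_j)$. This is possible by
\eqref{eq:lead}, and it changes neither the central series nor the $p_j$ and
$\ell_j$.

For $g\in U$ let $\|g\|$ be the least real $t\geq1$ such that
$|g_{ab}|\leq t^{b-a}$ for all $a<b$.

\begin{lemma}\label{lem:growth}
Let $h_1,\ldots,h_n\in U$ have leading positions $p_j$ and leading entries at
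least $1$. Let $f_0\in U$ and $f_j=f_{j-1}h_j^{q_j}$ with $q_j\in\Q$. Suppose
that $R$ is an upper bound for $\|f_0\|$, for each $\|h_j\|$, and for the
absolute value of the entry of each $f_j$ at $p_j$. Then
$\|f_j\|\leq(5R)^{j+1}$ and $|q_j|\leq(5R)^{(j+1)m}$.
\end{lemma}

\begin{proof}
Matrix multiplication and the binomial theorem give $\|gh\|\leq\|g\|+\|h\|$.
We claim that
\begin{equation}\label{eq:power}
\|h^q\|\leq2t\|h\|\qquad\text{if } h\in1+\uu_k,\ t\geq1,\ |q|\leq t^k.
\end{equation}
Indeed, $h^q=\sum_l\binom ql(h-1)^l$ and $|\binom ql|\leq t^{kl}$. So the
entry of $h^q$ at $(a,b)$ is a sum over at most $2^{b-a}$ chains
$a=c_0<\cdots<c_l=b$. A chain contributes only if $kl\leq b-a$, and then its
contribution is at most $(t\|h\|)^{b-a}$ in absolute value.

Now put $M=(5R)^j$, assume that $\|f_{j-1}\|\leq M$, and let $p_j$ lie on the
$k$-th superdiagonal. Comparing the entries of $f_j$ and $f_{j-1}$ at $p_j$ we
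get $|q_j|\leq R+M^k\leq(2M)^k$. By \eqref{eq:power},
$\|f_j\|\leq M+4MR\leq5RM$.
\end{proof}

\begin{proposition}
With the reduction just described, Algorithm \ref{alg:main} runs in polynomial
time. So does the computation of the presentation in Remark \ref{rem:pres}.
\end{proposition}

\begin{proof}
Gaussian elimination over $\Q$, Hermite normal forms with their transformation
matrices, and bases of integral kernels can all be computed in polynomial time
(\cite{kb}; \cite{schrijver}, Chapters 3 and 5). This covers Steps 1 and 4. A
list has fewer than $m^2$ elements, logarithms and powers are sums of at most
$m$ terms, and Lemma \ref{lem:growth} bounds the exponents and the integral
matrices that occur in the reduction. So one pass, with its reduction, takes
time polynomial in the sizes of the input and of the current list. It remains
to bound the reduced list $g_1,\ldots,g_n$ for $H_k$ in terms of the input
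alone.

The proof of Corollary \ref{cor:hirsch} applies to $\h_k$ as well. It shows
that $p_1,\ldots,p_n$ are exactly the leading positions that occur in $\h_k$.
Gaussian elimination on the basis of $\g$ and the matrix units in $\uu_k$
gives a basis $x_1,\ldots,x_n$ of $\h_k$, of size polynomial in the input, in
which $x_j$ has leading entry $1$ at $p_j$. Let $D$ be the least common
denominator of all entries of the $x_j$, and put $N=m!\,D$. Then $\exp(Nx_j)$
lies in $H_k$ and has leading entry $N$ at $p_j$, so $\ell_j$ divides $N$.
Hence the entries of each $g_i$ at $p_1,\ldots,p_n$ lie in $[0,N]$.

Fix $i$, and put $f_0=1$ and $h_j=\exp x_j$. Choose $q_j\in\Q$ successively so
that $f_j=f_{j-1}h_j^{q_j}$ agrees with $g_i$ at $p_j$. Then $f_n$ agrees with
$g_i$ at every $p_j$. It follows that $f_n=g_i$: otherwise
$f_n^{-1}g_i\in\exp\h_k$ would have some leading position $p_j$, and $f_n$ and
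$g_i$ would differ there. Lemma \ref{lem:growth}, with
$R=\max(N,\|h_1\|,\ldots,\|h_n\|)$, now gives $\|g_i\|\leq(5R)^{n+1}$. Since
$g_i$ is integral and $\log R$ is polynomially bounded in the size of the
input, so is the size of $g_i$.

Finally, Lemma \ref{lem:growth} with $f_0=1$ and $h_j=g_j$ bounds the
exponents and the partial products in Remark \ref{rem:pres}.
\end{proof}

\end{document}
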